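\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
We prove that germs of biholomorphisms between real hypersurfaces are determined by their 2-jet at a point as soon as the Levi form exists and is non-degenerate at this single point. This holds in almost complex manifolds of any dimension whose structure is of class $\cC^1$. We also prove 2-jet determination for $\cC^1$ CR diffeomorphisms of abstract Levi non-degenerate almost CR structures of class $\cC^1$, with no assumption of integrability, embeddability or signature.
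\end{abstract}

\title[2-jet determination without smoothness or integrability]{Rough hypersurfaces, almost CR structures and 2-jet determination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A symmetry of a rigid geometric structure can be recovered from a few of its derivatives at one point. The basic example in complex analysis is H.~Cartan's theorem \cite{Ca} on automorphisms of bounded domains, where one derivative at an interior point is enough. At a Levi non-degenerate boundary point two derivatives are needed. That they suffice goes back to E.~Cartan, N.~Tanaka \cite{Ta}, and S.S.~Chern and J.~Moser \cite{CM} for real-analytic hypersurfaces; see \cite{E} for the smooth case. Using stationary discs, F.~Bertrand and L.~Blanc-Centi reached finitely smooth hypersurfaces:

\begin{theo}[\cite{BB}]\label{thm0}
If $\Gamma\subset\C^{n+1}$ is a $\cC^4$ real hypersurface, Levi non-degenerate at $p$, then two germs of biholomorphisms sending $\Gamma$ onto the same hypersurface and having the same 2-jet at $p$ are equal.
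\end{theo}

They also treated $\cC^3$ CR diffeomorphisms of strictly pseudoconvex $\cC^4$ hypersurfaces, and $\cC^3$ almost complex structures in real dimension four. In higher dimension their method requires the almost complex structure to be close to the standard one.

Later work on Levi non-degenerate manifolds has mostly concerned higher codimension in $\C^N$ \cite{BBM,Tu1,Tu2,BM}. The theorems stated there assume at least $\cC^4$ regularity, although A.~Tumanov \cite{Tu1} allows the maps to be of class $\cC^2$. In the non-integrable case, the closest result is due to D.~Zaitsev \cite[\S2]{Za}. He proves 2-jet determination for $\cC^\infty$ almost CR structures of hypersurface type which are \emph{strongly non-degenerate}. This condition is automatic for a definite Levi form, and is stronger than Levi non-degeneracy in general.

\bigskip

The purpose of this paper is to assume only what is needed to write down the Levi form. We say that two maps \emph{have the same 2-jet} at $p$ if $F(x)-G(x)=o(|x-p|^2)$; the maps need not be twice differentiable. A hypersurface is \emph{twice differentiable at $p$} if it is locally the graph of a function, not necessarily continuous away from $p$, which has a second order Taylor expansion at $p$. Its Levi form at $p$ is that of the graph of the Taylor polynomial. Throughout, $n\ge1$.

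\begin{theo}\label{thmjet}
Let $J$ be an almost complex structure of class $\cC^1$ near $p\in\R^{2n+2}$. Let $\Gamma$ be a real hypersurface which is twice differentiable and $J$-Levi non-degenerate at the point $p$. Then, for any $J'$ and $\Gamma'$, two germs at $p$ of $(J,J')$-biholomorphisms sending $\Gamma$ onto $\Gamma'$ and having the same 2-jet at $p$ are equal.
\end{theo}

Thus Theorem \ref{thm0} needs no regularity away from $p$, and the restrictions of \cite{BB} on the almost complex structure can be removed. Our second result is intrinsic. There is no ambient space, hence no holomorphic extension and no disc to work with.

\begin{theo}\label{thmcr}
Let $(M,H,J)$ be an almost CR manifold of hypersurface type and of class $\cC^1$, Levi non-degenerate at $p$. Let $F,G$ be germs at $p$ of $\cC^1$ CR diffeomorphisms onto the same almost CR manifold.
\begin{enumerate}[i)]
\item If $F$ and $G$ have the same 2-jet at $p$, then $F=G$.
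\item If the structure is not partially integrable at $p$, it is enough that $F-G=O(|x-p|^{1+\alpha})$ for some $\alpha>0$.
\end{enumerate}
\end{theo}

The automorphisms of the sphere show that $o(|x-p|^2)$ cannot be replaced by $O(|x-p|^2)$ in either theorem. Nor is it enough that $H$ be a contact structure. Indeed, on $\C^2\times\R$ with $H=\ker(ds-\Re e(z_1dz_2))$ and the standard $J$, the map $(z_1+h'(z_2),z_2,s+\Re e\,h(z_2))$ is CR for every holomorphic $h$.

Theorem \ref{thmcr} applies to $\cC^2$ hypersurfaces of almost complex manifolds, and gives a boundary version of H.~Cartan's theorem.

\begin{cor}\label{corbd}
Let $\Omega$ be a domain in an almost complex manifold, with $\partial\Omega$ of class $\cC^2$ near $p$ and Levi non-degenerate at $p$. Let $F,G$ be pseudoholomorphic maps from $\Omega$ to another almost complex manifold, both structures being of class $\cC^1$. Assume that near $p$ they are $\cC^1$ up to the boundary, have invertible differentials, and send $\partial\Omega$ onto the same hypersurface. If they have the same 2-jet at $p$, then $F=G$ on $\Omega$.
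\end{cor}

\bigskip

At this regularity the equations cannot be differentiated. We dilate instead, as in \cite{Pi,GS,BB}, but we normalize the \emph{difference} between an automorphism and the identity. The limits are infinitesimal automorphisms of a model, and these have weight at most two. For Theorem \ref{thmcr} this requires a compactness statement for a non-elliptic system with $\cC^1$ coefficients. It also requires a separate argument in the borderline weight two, because the structure approaches its model at no definite rate.

Several tools are borrowed. The iteration in Section \ref{secbihol} is in the spirit of \cite{Ca}. Proposition \ref{propcomp} is a perturbative relative of the Korn inequalities on Heisenberg groups (see \cite{IV}). The absorption and three-scale arguments of Section \ref{seccr} follow L.~Simon \cite{Si1,Si2}, and the H\"older estimate follows S.~Campanato \cite{Cam}.

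Section \ref{secprel} contains preliminaries. Sections \ref{secmodel} and \ref{secpert} deal with the model and with its perturbations. Theorem \ref{thmcr} is proved in Section \ref{seccr}, and Theorem \ref{thmjet} and Corollary \ref{corbd} in Section \ref{secbihol}. The proof of Theorem \ref{thmjet} uses only Sections \ref{secprel} and \ref{secmodel}.

\section{Levi non-degenerate structures}\label{secprel}

\subsection{Almost CR manifolds}

\begin{defi}
An \emph{almost CR structure of hypersurface type and of class $\cC^1$} on a $\cC^2$ manifold $M^{2n+1}$ is a $\cC^1$ hyperplane field $H=\ker\vartheta$ with a $\cC^1$ complex structure $J$ on $H$. It is \emph{Levi non-degenerate} at $p$ if the quadratic form $v\mapsto d\vartheta(v,Jv)$ is non-degenerate on $H_p$. It is \emph{partially integrable} at $p$ if $d\vartheta$ vanishes on $H^{1,0}_p\times H^{1,0}_p$. A \emph{CR diffeomorphism} is a $\cC^1$ diffeomorphism preserving $H$ and $J$.
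\end{defi}

On a hypersurface $\{\rho=0\}$ of an almost complex manifold one can take $\vartheta=d^c_J\rho$, which gives the usual Levi form.

Choose coordinates $x=(z,s)\in\R^{2n}\times\R$ centered at $p$, with $H_0=\{ds=0\}$. Then $H$ has a frame
$$X_k=\partial_k+a_k\partial_s,\qquad 1\le k\le 2n,\qquad a=(a_k)\in\cC^1,\quad a(0)=0.$$
We view $J$ as a matrix in this frame, and may assume that $J(0)$ is the standard structure $J_0$. We have $[X_j,X_k]=\omega_{jk}\partial_s$ with $\omega_{jk}=X_ja_k-X_ka_j$. For an $\R^{2n}$-valued function $f$ we set
$$Xf=(X_kf_j)_{j,k},\qquad (\omega f)_k=\sum_j\omega_{jk}f_j .$$
The \emph{model} is the structure given by $a^0(z)=\sum_k\partial_ka(0)z_k$ and $J_0$. Its frame is denoted by $X^0$, and its bracket matrix is the constant $\omega^0=\omega(0)$. The model is Levi non-degenerate, so $\omega^0\neq0$. However $\omega^0$ may be degenerate.

\subsection{Dilations}

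Let $B_R=\{|z|<R,\ |s|<R^2\}$ and
$$\Lambda_{x,r}(z,s)=x+\big(rz,\ r\,a(x)\cdot z+r^2s\big),\qquad \Lambda_r(z,s)=(rz,r^2s).$$
In the chart $\Lambda_{x,r}$, the frame $rX$ has coefficients $a^{x,r}=(a\circ\Lambda_{x,r}-a(x))/r$. As $(x,r)\to(0,0)$,
\begin{equation}\label{conv}
a^{x,r}\to a^0\quad\text{and}\quad J\circ\Lambda_{x,r}\to J_0\quad\text{in }\cC^1_{loc}.
\end{equation}
Let $d(x,y)$ be the infimum of the lengths of the $z$-projections of curves tangent to $H$ joining $x$ to $y$. Let $\cB(x,r)$ be the corresponding open balls. We need the following simple case of the ball-box theorem (see \cite{NSW} for smooth vector fields).

\begin{lem}\label{ballbox}
There is $A_0\ge2$ such that $\Lambda_{x,r}(B_{1/A_0})\subset\cB(x,r)\subset\Lambda_{x,r}(B_{A_0})$ for $|x|+r$ small. In particular $\cB(x,r)$ has volume comparable to $r^{2n+2}$.
\end{lem}

\begin{proof}
Work in the chart $\Lambda_{x,r}$. By \eqref{conv}, horizontal curves of length less than $1$ starting at $0$ stay in a fixed box. Conversely, choose $j,k$ with $\omega^0_{jk}\ne0$. Lift horizontally the segment $[0,z]$, then the boundary of a square of side $\ell$ parallel to the $(z_j,z_k)$-plane. In the model, the second step changes $s$ by $\pm\omega^0_{jk}\ell^2$ according to the orientation. For $a^{x,r}$ and bounded $\ell$, the endpoint is continuous in $\ell$ and uniformly close to that of the model. By the intermediate value theorem, every point of $B_1$ is reached by a curve of bounded length. The first inclusion follows by rescaling $r$.
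\end{proof}

\subsection{Pseudoholomorphic discs}\label{subdiscs}

We use three classical facts in Section \ref{secbihol}. Let $J$ be a $\cC^1$ almost complex structure and $\Delta$ the unit disc.
\begin{enumerate}[(D1)]
\item $J$-holomorphic discs are of class $\cC^1$, and there is one through any point in any direction \cite{NW,Sik}.
\item Any two points close enough to $p$ are interior points of a $J$-holomorphic disc lying in a prescribed neighborhood of $p$. (See \cite[Proposition A1]{IR}. For $J\in\cC^1$, dilate so that $J$ is $\cC^1$-close to a constant, and correct the affine disc by the contraction principle in $W^{1,q}$, $q>2$.)
\item (Similarity principle, \cite[Theorem 2.2]{FHS}.) Let $I$ be a Lipschitz field of complex structures on $\R^{2m}$ over $\Delta$. Let $w:\Delta\to\R^{2m}$ be locally Lipschitz, with $|\partial_xw+I\partial_yw|\le C|w|$ almost everywhere. Then near each of its zeros $w=\Psi h$, where $h$ is holomorphic and $\Psi$ is a continuous invertible matrix.
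\end{enumerate}
In particular, $w$ vanishes either identically, or to a finite integer order at each zero. By subtracting the equations, one sees that (D3) applies locally to the difference of two $J$-holomorphic discs $\gamma_1,\gamma_2$, with $I=J\circ\gamma_2$.

\section{The model situation}\label{secmodel}

For a frame $X$ with coefficients $a$, and $v=(f,\phi)$ with values in $\R^{2n}\times\R$, set
$$\cD'_af=[Xf,J_0],\qquad \cD''_av=X\phi-\omega^0f .$$
The system $\cD'_{a^0}f=0$, $\cD''_{a^0}v=0$ says that $\sum f_jX^0_j+\phi\,\partial_s$ is an infinitesimal automorphism of the model. It is invariant under
$$\delta_\lambda(f,\phi)=(\lambda^{-1}f\circ\Lambda_\lambda,\ \lambda^{-2}\phi\circ\Lambda_\lambda).$$
A solution $Y$ has \emph{weight} $k$ if $\delta_\lambda Y=\lambda^kY$. The next statement is classical for hyperquadrics \cite{Ta,CM}; see \cite{Lee} for strictly pseudoconvex non-integrable models. We give a direct proof covering all cases.

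\begin{prop}\label{model}
The distribution solutions of the model system on any box $B_R$ are polynomials. They form a finite dimensional space $\g=\g_{-2}\oplus\dots\oplus\g_2$, graded by the weight. Moreover:
\begin{enumerate}[i)]
\item the solutions with $f=0$ are the constants $(0,c)$, and they form $\g_{-2}$;
\item a nonzero element of $\g_{-1}$ or $\g_1$ satisfies $f(0,1)\ne0$, and a nonzero element of $\g_2$ satisfies $f(0,1)=0$ and $\phi(0,1)\ne0$;
\item if the structure is not partially integrable at $p$, then $\g_1=\g_2=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $T=\partial_s$. Choose a basis $L_1,\dots,L_n$ of $(1,0)$ fields, with constant coefficients in the frame $X^0$, such that
$$[L_j,\bar L_k]=i\epsilon_j\delta_{jk}T,\quad\epsilon_j=\pm1,\qquad[L_j,L_k]=b_{jk}T.$$
Partial integrability means $b=0$. Writing $\sum f_jX^0_j=\sum(\xi_jL_j+\bar\xi_j\bar L_j)$, the system becomes
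\begin{equation}\label{m1}
\bar L_k\xi_j=0,\qquad \bar L_k\phi=i\epsilon_k\xi_k-\sum_j\bar b_{kj}\bar\xi_j .
\end{equation}
The first equation gives $\bar b_{jk}T\xi=0$. So $T\xi=0$ if $b\ne0$, and in all cases
\begin{equation}\label{m2}
\bar L_kT\phi=i\epsilon_kT\xi_k .
\end{equation}
Computing $[L_m,\bar L_k]\phi$ from \eqref{m1} and its conjugate, we get
\begin{equation}\label{m3}
\epsilon_kL_m\xi_k+\epsilon_m\bar L_k\bar\xi_m=\epsilon_k\delta_{km}T\phi .
\end{equation}
Apply $L_l$ to \eqref{m3} and use the conjugate of \eqref{m2}:
\begin{equation}\label{m4}
L_lL_m\xi_k=-i\epsilon_l\delta_{km}T\bar\xi_l-i\epsilon_m\delta_{lk}T\bar\xi_m .
\end{equation}
Taking $l=m$ and applying $\bar L_m$ gives $TL_m\xi_k=\delta_{km}T\bar L_m\bar\xi_m$. With \eqref{m3}, this yields
\begin{equation}\label{m5}
TL_m\xi_k=\tfrac12\delta_{km}T^2\phi .
\end{equation}
Finally take $m=k$ in \eqref{m5} and apply $\bar L_k$. We find $-i\epsilon_kT^2\xi_k=\frac12i\epsilon_kT^2\xi_k$. Hence $T^2\xi=0$, and $X^0T^2\phi=0$ by \eqref{m2}.

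Assign the levels $-2,-1,0,1,2$ to $\phi,\ \xi,\ L\xi,\ T\xi,\ T^2\phi$ and their conjugates. We have shown that the $X^0$-derivatives of the quantities of each level are constant linear combinations of those of the next level, and that they vanish at level $2$. Since $T$ is a multiple of a bracket, all these quantities are polynomials, of weighted degree at most $2-l$ at level $l$. The grading follows from dilation invariance, and i) is clear.

For a solution of weight $k$, the quantities of level $l$ are homogeneous of weighted degree $k-l$. Those of level $k$ are thus constants, and if they vanish then so does the solution. These constants are $\xi$ for $k=-1$, $T\xi$ for $k=1$, and $T^2\phi$ for $k=2$. For $k=2$ the degree of $f$ is odd, so $f$ vanishes on the $s$-axis. This proves ii). If $b\ne0$, then $T\xi=0$, and $T^2\phi=0$ by \eqref{m5}. This proves iii).
\end{proof}

\section{Perturbations of the model}\label{secpert}

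From now on $\|\cdot\|$ is an $L^2$ norm. We write $\dv W=\sum X_kW_k$, which makes sense for $W\in L^2$ since $a$ is $\cC^1$. We study the system
\begin{equation}\label{sys}
\cD'_af=E'+\dv W',\qquad \cD''_av=E''+\dv W'',\qquad v=(f,\phi),
\end{equation}
and abbreviate $E=(E',E'')$, $W=(W',W'')$. It is elliptic once the $s$-derivative is controlled:

\begin{lem}\label{ell}
Let $a_m\to a^0$ in $\cC^1(B_2)$, and let $v_m$ solve \eqref{sys} for $a_m$. If $v_m,\partial_sv_m,E_m$ are bounded and $W_m\to0$ in $L^2(B_2)$, then $(v_m)$ is relatively compact in $L^2_{loc}(B_2)$.
\end{lem}

\begin{proof}
The sequences $\partial_sv_m$, $\partial_z\phi_m$ and $[\partial_zf_m,J_0]$ are relatively compact in $H^{-1}_{loc}$. The last one is the Cauchy--Riemann operator in $z$ applied to $f_m$. So the Laplacian of $v_m$ is relatively compact in $H^{-2}_{loc}$, and the interior elliptic estimate concludes.
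\end{proof}

\subsection{An estimate at a fixed frequency}

We call $a\in\cC^1(\R^{2n+1},\R^{2n})$ \emph{$\delta$-admissible} if $|X_ka-\partial_ka^0|\le\delta$ and $|\partial_sa|\le\delta$ everywhere, for all $k$.

\begin{lem}\label{band}
There are $\delta_0,C>0$ with the following property. Let $a$ be $\delta_0$-admissible and $0<r\le1$. Let $v\in L^2(\R^{2n+1})$ solve \eqref{sys}, and assume that its Fourier transform in $s$ is supported in $\{\frac14\le r^2|\sigma|\le2\}$. Then
$$\|f\|+r^{-1}\|\phi\|\le C\big(r\|E'\|+\|W'\|+\|E''\|+r^{-1}\|W''\|\big).$$
\end{lem}

\begin{proof}
Dilation by $\Lambda_r$ preserves admissibility, so we may take $r=1$. Let $\Theta$ be the third difference in $s$ with step $1/4$. It annihilates $\g$, and its symbol does not vanish for $\frac14\le|\sigma|\le2$.

For every $\epsilon>0$ there are $\delta,C_\epsilon>0$ such that, if $\|a-a^0\|_{\cC^1(B_2)}\le\delta$, all solutions of \eqref{sys} on $B_2$ satisfy
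\begin{equation}\label{loc}
\|\Theta v\|_{B_1}\le\epsilon\big(\|v\|_{B_2}+\|\partial_sv\|_{B_2}\big)+C_\epsilon\|(E,W)\|_{B_2}.
\end{equation}
Otherwise we would find $a_m\to a^0$ and solutions with $\|\Theta v_m\|_{B_1}=1$, with $v_m,\partial_sv_m$ bounded, and with $E_m,W_m\to0$. By Lemma \ref{ell} a subsequence would converge in $L^2_{loc}(B_2)$ to an element of $\g$, a contradiction.

Let $a$ be $\delta_0$-admissible and $x\in\R^{2n+1}$. The function $\hat a=a^{x,1}$ vanishes at $0$, and satisfies $|\partial_s\hat a|\le\delta_0$ and $|\partial_k\hat a-\partial_ka^0|\le\delta_0(1+|\hat a|)$. By Gronwall's lemma, $\|\hat a-a^0\|_{\cC^1(B_2)}\le C\delta_0$. So for $\delta_0$ small, \eqref{loc} applies in every chart $\Lambda_{x,1}$. These charts preserve $\partial_s$ and the Lebesgue measure.

Square \eqref{loc} and integrate in $x$. For $R=1,2$, the measure of $\{x: y\in\Lambda_{x,1}(B_R)\}$ lies between two positive constants independent of $y$. This is because $s\mapsto s+a(z,s)\cdot\zeta$ has derivative in $[\frac12,\frac32]$ when $|\zeta|\le2$. We obtain
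$$\|\Theta v\|\le C\epsilon(\|v\|+\|\partial_sv\|)+CC_\epsilon\|(E,W)\|.$$
By Plancherel's formula, $\|v\|+\|\partial_sv\|\le C\|\Theta v\|$. It remains to fix $\epsilon$ small, and then $\delta_0$.
\end{proof}

\subsection{Compactness}

Fix an even $\psi\in\cC_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $r$ a power of $2$, let $S_r$ be the Fourier multiplier $\psi(r^2\sigma)$ in the variable $s$, and let $P_r=S_r-S_{2r}$. These are convolutions in $s$ at scale $r^2$. If $|\partial_sa|\le1$, the kernel of $[a_k,P_r]$ and one integration by parts give
\begin{equation}\label{comm}
\|[a_k,P_r]w\|\le Cr^2\|w\|,\qquad \|[X_k,P_r]w\|\le C\min\big(\|w\|,\ r^2\|\partial_sw\|\big).
\end{equation}
The same bounds hold for $S_r$.

\begin{prop}\label{propcomp}
Let $a_m\to a^0$ in $\cC^1(B_3)$. Let $v_m$ be bounded in $L^2(B_2)$ and solve \eqref{sys} for $a_m$, with $W''_m=0$ and $E_m,W'_m\to0$ in $L^2(B_2)$. Then a subsequence converges in $L^2(B_1)$ to an element of $\g$.
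\end{prop}

\begin{proof}
Cutting off $a_m-a^0$ outside $B_2$, we may assume that $a_m$ is $\delta_0$-admissible. We drop the index $m$; the constants do not depend on it. Let $\chi\in\cC_c^\infty(B_2)$. Then $\cD'_a(\chi f)-\dv(\chi W')$ is bounded in $L^2$, and $\cD''_a(\chi v)=\chi E''+\phi X\chi$. Lemma \ref{band} and \eqref{comm} give, for $r\le1$,
\begin{multline}\label{lp}
\|P_r(\chi f)\|+r^{-1}\|P_r(\chi\phi)\|\le C\Big(r+\|P_r(\chi W')\|+\|P_r(\chi E'')\|\\
+\|P_r(\phi X\chi)\|+\|[X,P_r](\chi\phi)\|\Big).
\end{multline}
The right-hand side is bounded. So $\|P_r(\chi\phi)\|\le Cr$ for every cutoff $\chi$, with $C$ depending on $\chi$.

This improves the last two terms of \eqref{lp}. Since $X_k\chi=\partial_k\chi+a_k\partial_s\chi$, the first bound in \eqref{comm} gives $\|P_r(\phi X\chi)\|\le Cr$. Summing over dyadic scales, we have $\|(1-S_r)(\chi\phi)\|\le Cr$ and $\|\partial_sS_r(\chi\phi)\|\le C/r$. The second bound in \eqref{comm} then gives $\|[X,P_r](\chi\phi)\|\le Cr$.

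We now sum the squares of \eqref{lp} over all scales below $r$. By almost orthogonality,
$$\|(1-S_r)(\chi v_m)\|\le C\big(r+\|W'_m\|+\|E''_m\|\big).$$
For fixed $r$, the sequence $S_r(\chi v_m)$ satisfies the hypotheses of Lemma \ref{ell}, by \eqref{comm}. Taking $\chi=1$ on $B_1$, we see that $(v_m)$ is totally bounded in $L^2(B_1)$. Any limit solves the model system.
\end{proof}

\section{2-jet determination of CR diffeomorphisms}\label{seccr}

Since $G^{-1}$ is Lipschitz, we may replace $F$ by $G^{-1}\circ F$ and $G$ by the identity. So in this section $F=\id+U$ is a germ of CR automorphism with $U=o(|x|)$. We assume that $F\ne\id$, and look for a lower bound on $U$.

\subsection{A linear system}

Write $U=(f,g)=\sum f_jX_j+\phi\,\partial_s$, where $\phi=g-a\cdot f$, and set $u=(f,\phi)$. The condition $dF(H)=H$ reads
$$a_k+X_kg=\sum_j(a_j\circ F)(\delta_{jk}+X_kf_j),$$
and the matrix of $dF_{|H}$ is $I+Xf$. Hence
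\begin{align}
[Xf,J]&=(J\circ F-J)(I+Xf),\label{cr1}\\
X_k\phi&=\sum_j(a_j\circ F-a_j)(\delta_{jk}+X_kf_j)-\sum_jf_jX_ka_j.\label{cr2}
\end{align}
As $x\to0$ we have $Xf\to0$ and $a_k\circ F-a_k=\sum_jf_jX_ja_k+\phi\,\partial_sa_k+o(1)|u|$. Therefore
\begin{equation}\label{ineq}
|[Xf,J]|\le C|u|,\qquad |X\phi-\omega^0f|\le o(1)|f|+C|\phi| .
\end{equation}

For any pair $v=(f,\phi)$, put $v^{x,r}=(r^{-1}f\circ\Lambda_{x,r},\ r^{-2}\phi\circ\Lambda_{x,r})$ and
$$N_v(x,r)^2=r^{-2n-2}\int_{\cB(x,r)}\big(r^{-2}|f|^2+r^{-4}\phi^2\big).$$
Thus $N_v(x,r)$ is the $L^2$ norm of $v^{x,r}$ on a set lying between $B_{1/A_0}$ and $B_{A_0}$. We write
$$N=N_u,\qquad N(t)=N(0,t),\qquad u_t=(f_t,\phi_t)=u^{0,t},\qquad A=2A_0^2\ge8 .$$
Since $F\neq\id$, we have $N(t)>0$ for all $t$. If $\cB(y,r')\subset\cB(x,r)$ and $r'\le r$, then $N(y,r')\le(r/r')^{n+3}N(x,r)$. We use this monotonicity freely.

\begin{lem}\label{approx}
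There is a function $\varepsilon(x,r)$, tending to $0$ as $(x,r)\to(0,0)$, with the following property. For every $c\in\R$ and $v=u-(0,c)$, there is $Y\in\g$ such that
$$\|v^{x,r}-Y\|_{B_{A_0}}\le\varepsilon(x,r)\big(N_v(x,Ar)+r^{-3/2}|c|\big).$$
\end{lem}

\begin{proof}
Write \eqref{ineq} in the chart $\Lambda_{x,r}$, and use $(J-J_0)X_kf=X_k((J-J_0)f)-(X_kJ)f$ entrywise. By \eqref{conv}, $v^{x,r}$ solves \eqref{sys} on any fixed box, with $W''=0$ and
$$|E|+|W'|\le o(1)|v^{x,r}|+C|c|/r .$$
Take any sequence $(x_m,r_m,c_m)$ with $(x_m,r_m)\to(0,0)$, and divide by $N_v(x,Ar)+r^{-3/2}|c|$. Proposition \ref{propcomp}, rescaled by $A_0$, shows that the distance to $\g$ tends to $0$.
\end{proof}

Fix a norm on $\g$. Take $c=0$ and decompose $Y=\sum Y_k$ by weight. For $0<\lambda\le1$ we obtain
\begin{equation}\label{star}
C_0^{-1}\sum_k\lambda^k|Y_k|-e\le N(x,\lambda r)\le C_0\sum_k\lambda^k|Y_k|+e,
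\end{equation}
where $e=\lambda^{-n-3}\varepsilon(x,r)N(x,Ar)$ and $C_0$ does not depend on $\lambda$.

\subsection{The order of vanishing}

\begin{lem}\label{doubling}
If $|x_0|+r$ is small, then $N(x_0,2r)\le CN(x_0,r)$.
\end{lem}

\begin{proof}
Using \eqref{star} with $\lambda=1$ and $\lambda=\frac12$, we get
\begin{equation}\label{pre}
N(x,r)\le CN(x,r/2)+C\varepsilon(x,r)N(x,Ar).
\end{equation}
We must remove the last term. Let $R$ be small and let $\ell\ge2$ be an integer. For $x\in\cB(x_0,R)$ set
$$\rho(x)=\frac{R-d(x_0,x)}{8A},\qquad m(x)=\rho(x)^\ell N(x,\rho(x)),\qquad m^*=\sup m .$$
Since $u$ is bounded, $m^*<\infty$. The constants $C$ below do not depend on $\ell$.

On $\cB(x,A\rho(x))$ we have $\rho(x)/2\le\rho\le2\rho(x)$. By Lemma \ref{ballbox}, this ball is covered by a bounded number of balls of radius $\rho(x)/2$ centered in it. Hence
\begin{equation}\label{cover}
\rho(x)^\ell N(x,A\rho(x))\le C2^\ell m^* .
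\end{equation}

Assume $d(x_0,x)\ge\rho(x)/2$. On an almost minimizing curve from $x$ to $x_0$, there is a point $y$ with $d(x,y)\le\rho(x)/2$ and $d(x_0,y)\le d(x_0,x)-\rho(x)/4$. Then $\rho(y)\ge(1+\frac1{32A})\rho(x)$ and $\cB(x,\rho(x)/2)\subset\cB(y,\rho(y))$. So \eqref{pre} and \eqref{cover} give
$$m(x)\le C\Big(\big(1+\tfrac1{32A}\big)^{-\ell}+2^\ell\varepsilon(x,\rho(x))\Big)m^* .$$
This is at most $m^*/2$ if we first fix $\ell$ large, and then take $|x_0|+R$ small.

Thus $m^*$ is the supremum of $m$ over the points with $d(x_0,x)<\rho(x)/2$. Let $r=\rho(x_0)$. For these points, $r/2\le\rho(x)\le r$ and $\cB(x,\rho(x))\subset\cB(x_0,2r)$. Hence $m^*\le Cr^\ell N(x_0,2r)$. Now \eqref{cover} at $x_0$ gives $N(x_0,Ar)\le C2^\ell N(x_0,2r)$, and $A\ge4$.
\end{proof}

From now on we may replace $N(x,Ar)$ by $N(x,r)$ in \eqref{star}.

\begin{lem}\label{three}
Let $\beta\in\R\setminus\Z$. For every small $\theta>0$ there are $c,r_0>0$ such that, if $|x|+r<r_0$ and $N(x,\theta r)\ge\theta^\beta N(x,r)$, then
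$$N(x,r')\ge c\,(r'/r)^\beta N(x,r)\qquad\text{for all }0<r'\le r .$$
If $\g_k=0$ for all $k>\beta$, the assumption $N(x,\theta r)\ge\theta^\beta N(x,r)$ always holds.
\end{lem}

\begin{proof}
Normalize $N(x,r)=1$. By \eqref{star} with $\lambda=1$, the sum $\sum|Y_k|$ is comparable to $1$. The last assertion then follows from \eqref{star} with $\lambda=\theta$.

Assume $N(x,\theta r)\ge\theta^\beta$. The weights $k>\beta$ contribute $O(\theta^{\lceil\beta\rceil})$ to \eqref{star} at $\lambda=\theta$. So for $\theta$ small, and then $r_0$ small,
$$\sum_{k<\beta}\theta^k|Y_k|\ge N(x,\theta r)/(2C_0).$$
Taking $\lambda=\theta^2$ in \eqref{star} gives
$$N(x,\theta^2r)\ge\frac{\theta^{\lfloor\beta\rfloor}}{2C_0^2}N(x,\theta r)-o(1)\ge\theta^\beta N(x,\theta r).$$
So the assumption passes from $r$ to $\theta r$. We iterate, and use monotonicity for the intermediate radii.
\end{proof}

\begin{lem}\label{holder}
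For every $R$ and all small $t$, $\|\phi_t\|_{\cC^{1/8}(B_R)}\le C_RN(t)$.
\end{lem}

\begin{proof}
Fix $x$ near $0$. Let $c_r$ be the mean of $\phi$ on $\cB(x,r)$, and set
$$\mathcal E(r)=N_{u-(0,c_r)}(x,r)+r^{-3/2}|c_r| .$$
Apply Lemma \ref{approx} at radius $r/A$ with $c=c_r$. It gives $Y$ with $|Y|\le C\mathcal E(r)$. The component $Y_{-2}$ only changes the constant, and the mean is the best constant in $L^2$. Hence, for fixed $\theta<1/A$ and $(x,r)\to(0,0)$,
$$N_{u-(0,c_{\theta r})}(x,\theta r)\le(C\theta^{-1}+o(1))\mathcal E(r).$$
Also $|c_{\theta r}-c_r|\le C_\theta r^2\mathcal E(r)$. For a suitable $\theta$ and $|x|+r$ small, we deduce
$$\mathcal E(\theta r)\le(C\theta^{-1}+\theta^{-3/2}+o(1))\mathcal E(r)\le\theta^{-7/4}\mathcal E(r).$$
If $x\in\Lambda_t(B_R)$, then $\mathcal E(t)\le CN(x,t)\le C_RN(t)$ by Lemma \ref{doubling}. So for $r\le t$, the mean square oscillation of $\phi$ on $\cB(x,r)$ is at most $C_Rt^2(r/t)^{1/4}N(t)$.

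Summing over dyadic radii gives $|\phi(x)-c_r|\le C_Rt^2(r/t)^{1/4}N(t)$. Comparing means on nested balls, we get on $\Lambda_t(B_R)$
$$|\phi(x)|\le C_Rt^2N(t),\qquad|\phi(x)-\phi(y)|\le C_Rt^2(d(x,y)/t)^{1/4}N(t).$$
Finally $d(\Lambda_t\xi,\Lambda_t\xi')\le C_Rt|\xi-\xi'|^{1/2}$ on $B_R$, by Lemma \ref{ballbox}.
\end{proof}

By Lemmas \ref{approx}, \ref{doubling} and \ref{holder}, every sequence $t_m\to0$ has a subsequence along which $u_{t_m}/N(t_m)$ converges in $L^2_{loc}(\R^{2n+1})$ to a nonzero $Y\in\g$. The $\phi$-components converge locally uniformly. We call such a $Y$ a \emph{blow-up}.

For an upper bound, we integrate $|X\phi|\le C(|f|+|\phi|)$ along horizontal curves starting at a point $q$. This gives
\begin{equation}\label{upper}
N(q,r)\le C\Big(r^{-2}|\phi(q)|+r^{-1}\sup_{\cB(q,r)}|f|\Big).
\end{equation}

\begin{lem}\label{wt2}
If $U=O(|x|^2)$, then every blow-up belongs to $\g_2$, and $N(t)\le C_\eta t^{2-\eta}$ for every $\eta>0$.
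\end{lem}

\begin{proof}
Let $Y=\lim u_{t_m}/N(t_m)$, and let $k$ be its lowest weight. For small $\theta$ and large $m$ we have $N(\theta t_m)\ge\theta^{k+1/4}N(t_m)$. By Lemma \ref{three}, $N(t)\ge ct^{k+1/4}$ for all small $t$. Since $N(t)\le Ct$ by \eqref{upper}, we get $k\ge1$.

Suppose $k=1$. By Proposition \ref{model}, the $f$-component of $Y$ does not vanish at $(0,1)$. Put $t=t_m$ and $q=(0,t^2)$. For small fixed $\theta$ and large $m$, we have $N(q,\theta t)\ge c\theta^{-1}N(t)$, with $c$ independent of $\theta$. Moreover $N(q,t)$ is comparable to $N(t)$ by Lemma \ref{doubling}. So Lemma \ref{three} applies at $q$ with $\beta=-\frac12$. For $r=t^{4/3}$ it gives
$$N(q,r)\ge c\,t^{-1/6}N(t)\ge c\,t^{13/12}.$$
But \eqref{upper} gives $N(q,r)\le C(t^4r^{-2}+r)\le Ct^{4/3}$, a contradiction.

Hence all blow-ups have weight $2$. It follows that $\limsup_{t\to0}N(\theta t)/N(t)\le C\theta^2$, with $C$ independent of $\theta$. Iterating this gives the stated bound.
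\end{proof}

\subsection{The borderline weight}

So far $N(t)=t^{2+o(1)}$. This does not exclude a behavior such as $t^2/|\log t|$, which would be invisible in the 2-jet. To exclude it, we use the fact that the dilated structure is $O(t)$-close to one which does not depend on $s$.

\begin{prop}\label{axis}
If $U=O(|x|^2)$, there are $\kappa\in\R$ and $\nu>0$ such that
$$\phi(0,s)=\kappa s^2+O(|s|^{2+\nu}).$$
\end{prop}

\begin{proof}
Let $\eta\in(0,1)$, to be chosen at the end, and $K=t^{2-\eta}$. In Steps 1 to 3 we work in the chart $\Lambda_t$, and $a,J,F,U,u$ denote the dilated objects. They still satisfy \eqref{cr1} and \eqref{cr2}. On any fixed box,
\begin{gather*}
|f|+|g|+|\phi|+|\partial_sf|+|\partial_sa|+|J-J_0|+|dJ|\le Ct,\\
|da|+|Xf|+|Xg|\le C,\qquad \|u\|\le CK .
\end{gather*}
Here the bound on $\phi$ comes from the integration leading to \eqref{upper}, and the last bound from Lemma \ref{wt2}.

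\medskip\noindent\emph{Step 1: $\|Xf\|_{B_3}\le C\sqrt{tK}$.}
By \eqref{cr1},
\begin{equation}\label{dbar}
|[Xf,J_0]|\le Ct(|Xf|+|u|).
\end{equation}
For a real matrix $Q$, one has $|Q|^2=\frac12|[Q,J_0]|^2+\langle QJ_0,J_0Q\rangle$. When $Q=Xf$, the last term is a constant linear combination of the minors $X_jf_lX_kf_m-X_kf_lX_jf_m$. Let $\chi\in\cC_c^\infty(B_4)$ be nonnegative and equal to $1$ on $B_3$. Integrating by parts, after approximating $f$ in $\cC^1$ by smooth functions, we get
$$\int\chi^2(X_jf_lX_kf_m-X_kf_lX_jf_m)=-\int\chi^2\omega_{jk}f_l\,\partial_sf_m+O\Big(\int\chi|f||Xf|\Big).$$
Thus $\|\chi Xf\|^2\le C(t^2\|\chi Xf\|^2+K^2+tK+K\|\chi Xf\|)$. The claim follows, since $K\le t$.

\medskip\noindent\emph{Step 2: a system independent of $s$.}
Let $\tilde a(z)=a(z,0)$ for $|z|\le3$. By \eqref{conv}, we can extend it so that $d(\tilde a-a^0)\to0$ uniformly as $t\to0$. Let $\tilde X$ and $\tilde\omega(z)$ be the corresponding frame and bracket matrix. We claim that
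\begin{equation}\label{rigid}
\|[\tilde Xf,J_0]\|_{H^{-1}(B_3)}+\|\tilde X\phi-\tilde\omega f\|_{H^{-1}(B_3)}\le Ct^{1/2}K .
\end{equation}
Note that $t(\|Xf\|+\|u\|)\le Ct\sqrt{tK}\le Ct^{1/2}K$. Since
$$(X_k-\tilde X_k)u=\partial_s\big((a_k-\tilde a_k)u\big)-(\partial_sa_k)u$$
is $O(tK)$ in $H^{-1}$, we may use $X$ in place of $\tilde X$. The first bound is then \eqref{dbar}.

For the second, set $\bar a(x)=\int_0^1a(x+\lambda U(x))\,d\lambda$. By the chain rule,
$$X_j\bar a_k=\int_0^1\partial_ja_k(x+\lambda U)\,d\lambda+O(|Xf|+t).$$
Hence $a_k\circ F-a_k=\sum_jf_jX_j\bar a_k+O(t|Xf|+t|u|)$. Also $|a\circ F-a|\le Ct$, so \eqref{cr2} becomes
$$X_k\phi=\sum_jf_j(X_j\bar a_k-X_ka_j)+O(t|Xf|+t|u|).$$
The components $e$ of $\bar a-\tilde a$ and of $a-\tilde a$ are $\cC^1$ functions of size $O(t)$. For such a function, $f_jX_le=X_l(f_je)-eX_lf_j$ has $H^{-1}$ norm at most $Ct(\|f\|+\|Xf\|)$. So we may replace both $\bar a$ and $a$ by $\tilde a$, which proves \eqref{rigid}.

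\medskip\noindent\emph{Step 3: regularity in $s$.}
For $\chi\in\cC_c^\infty(B_3)$ and dyadic $r\le1$, let
$$n_r(\chi)=\|P_r(\chi f)\|+r^{-1}\|P_r(\chi\phi)\| .$$
The operator $P_r$ commutes with $\tilde X$ and $\tilde\omega$. After multiplication by $\chi$ and application of $P_r$, the errors in \eqref{rigid} take the form $E+\sum\tilde X_kW_k$, with $r^2\|E\|+\|W\|\le Ct^{1/2}K$. Apply Lemma \ref{band} to $P_r(\chi u)$. For small $t$, the term $(\tilde\omega-\omega^0)P_r(\chi f)$ can be absorbed, and we find
$$n_r(\chi)\le Cr^{-2}t^{1/2}K+Cr\sum_{\chi'}n_r(\chi'),$$
where $\chi'$ runs over the first partial derivatives of $\chi$. Iterating, we get for every integer $\ell$
$$n_r(\chi)\le C_\ell\,(r^{-2}t^{1/2}+r^\ell)K .$$

Take $\chi=1$ on $B_1$ and $w=\chi\phi/K$. By Lemma \ref{holder}, $w$ and $P_rw$ are bounded in $\cC^{1/8}$. Recall the elementary interpolation inequality on $\R^{2n+1}$:
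$$\|w\|_\infty\le C\|w\|^\gamma\|w\|_{\cC^{1/8}}^{1-\gamma},\qquad\gamma=\frac1{8n+5}.$$
Fix $\ell=7/\gamma$ and $\mu=1/(2\ell+4)$; both depend only on $n$. For $t^\mu\le r\le1$ we obtain $\|P_rw\|\le Cr^\ell$. Hence $\|P_rw\|_\infty\le Cr^7$ and $\|\partial_s^3P_rw\|_\infty\le Cr$. If $r$ is the smallest dyadic number with $r\ge t^\mu$, it follows that
$$\|\partial_s^3S_rw\|_\infty\le C,\qquad\|w-S_rw\|_\infty\le Cr^{1/4}\le Ct^{\mu/4}.$$
Put $h=t^{\mu/12}$. On $|s|\le h$, the function $w(0,s)$ is therefore within $Ch^3$ of a polynomial of degree at most two.

\medskip\noindent\emph{Step 4: conclusion.}
Return to the original coordinates. Choose $\eta=\mu/24$ and let $\tau=t^2h$. There is a polynomial $Q_\tau$ of degree at most two such that, for $|s|\le\tau$,
$$|\phi(0,s)-Q_\tau(s)|\le Ct^2Kh^3=C\tau^2t^{\mu/24}=C\tau^{2+\nu},$$
where $\nu>0$ depends only on $n$. This holds for all small $\tau$. The coefficient of $s^j$ in $Q_\tau-Q_{\tau/2}$ is then $O(\tau^{2+\nu-j})$. So $Q_{2^{-m}}$ converges to a polynomial $Q$, and $\phi(0,s)=Q(s)+O(|s|^{2+\nu})$. Since $\phi(0,s)=O(s^2)$, we have $Q=\kappa s^2$.
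\end{proof}

\subsection{Proof of Theorem \ref{thmcr}}

We keep the assumption $F\ne\id$ and reach a contradiction.

i) Let $U=o(|x|^2)$. Then $\kappa=0$ in Proposition \ref{axis}, so $|\phi_t(0,1)|\le Ct^{2+2\nu}$. We may assume $\nu<1$. Lemma \ref{three} with $\beta=2+\nu$ gives $N(t)\ge ct^{2+\nu}$. Hence the $\phi$-component of any blow-up vanishes at $(0,1)$. But blow-ups are nonzero elements of $\g_2$ by Lemma \ref{wt2}. This contradicts Proposition \ref{model} ii).

ii) We may assume $\alpha<1$. Here $\g_1=\g_2=0$, so Lemma \ref{three} gives $N(t)\ge ct^{\alpha/2}$. On the other hand, \eqref{upper} gives $N(t)\le Ct^\alpha$. \qed

\section{Biholomorphisms of almost complex manifolds}\label{secbihol}

\subsection{The ambient model}

Let $J$ and $\Gamma$ be as in Theorem \ref{thmjet}, and let $\Gamma_0$ be the graph of the Taylor polynomial. Choose smooth coordinates $Z=(z,w)$, $w=s+iy$, centered at $p$, such that $\Gamma_0=\{y=0\}$ and $J(0)$ is standard. We now write
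$$\Lambda_t(z,w)=(tz,t^2w),\qquad D_R=\{|z|<R,\ |w|<R^2\}.$$

The set $\Gamma$ is obtained by moving each $x\in\Gamma_0$ by $o(|x|^2)$. So the sets $\Gamma_t=\Lambda_t^{-1}(\Gamma)$ converge to $\Gamma_0$ as $t\to0$, in the following sense: every point of $\Gamma_0$ is a limit of points of $\Gamma_t$, and every such limit lies in $\Gamma_0$. Nothing else about $\Gamma$ will be used.

As in \cite{GS,BB}, the structures $J_t=\Lambda_t^*J$ converge in $\cC^1_{loc}$ to a dilation invariant structure $\hat J$. It differs from the standard one by a single block, which is linear in $z$ and sends $z$-directions to $w$-directions. Passing to the limit in the induced structures, we see that $\hat J$ induces on $\Gamma_0$ the model of the almost CR structure of $(\Gamma_0,J)$.

Let $\mathfrak h$ be the space of continuous vector fields $V$ on $D_2$ which are tangent to $\Gamma_0$ and satisfy, in the weak sense,
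\begin{equation}\label{lie}
dV\,\hat J-\hat J\,dV=d\hat J(V).
\end{equation}
This equation says that the flow of $V$ preserves $\hat J$. It is overdetermined elliptic with polynomial coefficients, so $V$ is real-analytic.

Restriction to $\Gamma_0$ maps $\mathfrak h$ into $\g$. This map is injective, because \eqref{lie} contains the equation $\partial_yV=\hat J\partial_sV$. The weighted homogeneous parts of the Taylor series of $V$ also belong to $\mathfrak h$. By Proposition \ref{model}, $\mathfrak h$ is therefore a finite dimensional graded space of polynomial fields, with weights between $-2$ and $2$.

\subsection{Proof of Theorem \ref{thmjet}}

Let $F,G$ be the two germs and $\Phi=G^{-1}\circ F=\id+U$. Then $\Phi$ is a $\cC^1$ germ preserving $J$ and $\Gamma$, and $U=o(|Z|^2)$. Assume $\Phi\neq\id$, and set
$$\Phi_t=\Lambda_t^{-1}\circ\Phi\circ\Lambda_t=\id+U_t,\qquad N(t)=\sup_{D_1}|U_t|>0 .$$
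Note that $U_t\to0$ locally uniformly, and that the $z$-component of $U_t$ is $O(t)$.

\begin{lem}\label{iter}
If $t_m\to0$ and $N(2t_m)/N(t_m)$ is bounded, then a subsequence of $U_{t_m}/N(t_m)$ converges locally uniformly on $D_2$ to some $V\in\mathfrak h$ with $\sup_{D_1}|V|=1$.
\end{lem}

\begin{proof}
We have
$$dU_t\,J_t-(J_t\circ\Phi_t)\,dU_t=J_t\circ\Phi_t-J_t .$$
The right-hand side is $O(|U_t|)$, and the coefficients on the left converge uniformly to $\hat J$. By the interior $L^q$ estimate for the elliptic operator $V\mapsto[dV,\hat J]$, the sequence $U_{t_m}/N(t_m)$ is bounded in $W^{1,q}_{loc}(D_2)$ for every $q<\infty$. So a subsequence converges locally uniformly to some $V$. Since $J_t\to\hat J$ in $\cC^1$, the limit satisfies \eqref{lie}, and in particular it is smooth.

It remains to prove tangency. Let $\xi\in\Gamma_0\cap D_2$, and choose $\xi_m\in\Gamma_{t_m}$ tending to $\xi$. With $\epsilon_m=N(t_m)\to0$, we have $\Phi_{t_m}=\id+\epsilon_m(V+o(1))$. The iterates of $\Phi_{t_m}$ are thus an Euler scheme for $V$, and for small $\lambda>0$
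$$\Phi_{t_m}^{\lfloor\lambda/\epsilon_m\rfloor}(\xi_m)\longrightarrow\exp(\lambda V)(\xi).$$
The left-hand side belongs to $\Gamma_{t_m}$. Hence $\exp(\lambda V)(\xi)\in\Gamma_0$.
\end{proof}

\noindent\emph{Step 1: doubling.}
By (D2), there is a small $J$-holomorphic disc $\gamma$ through $0$ such that $U\circ\gamma=\Phi\circ\gamma-\gamma$ is not identically zero. By (D3), $U\circ\gamma$ vanishes to a finite order $\ell$ at a preimage of $0$. Hence $N(t)\ge ct^{2\ell}$.

Fix $C_*>4^\ell$ so large that $\sup_{D_1}|V|\le\frac12C_*\sup_{D_1}|\Lambda_{1/2}^*V|$ for all $V\in\mathfrak h$. By the lower bound on $N$, there are arbitrarily small $t$ with $N(2t)\le C_*N(t)$. By Lemma \ref{iter}, for small $t$ this inequality implies $N(t)\le C_*N(t/2)$. So it propagates along a dyadic sequence. Since $N(t')\le(t/t')^2N(t)$ for $t'\le t$, the ratio $N(2t)/N(t)$ stays bounded as $t\to0$.

Thus Lemma \ref{iter} applies to every sequence $t_m\to0$; we again call the limits blow-ups. Since the weights are at most $2$, we have $\liminf_{t\to0}N(\theta t)/N(t)\ge c\theta^2$, with $c$ independent of $\theta\in(0,1)$. Hence $N(t)\ge ct^3$.

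\medskip\noindent\emph{Step 2: blow-ups have weight $0$.}
By (D1), there is a $J$-holomorphic disc with $\gamma(0)=0$ and $\partial_x\gamma(0)=\partial_s$, defined near $0\in\C$. We have $U\circ\gamma=o(|\zeta|^2)$, so $U\circ\gamma=O(|\zeta|^3)$ by (D3). The dilated discs $\zeta\mapsto\Lambda_t^{-1}\gamma(t^2\zeta)$ converge to $\zeta\mapsto(0,\zeta)$, and along them $U_t=O(t^4)=o(N(t))$.

So every blow-up vanishes on the $s$-axis, and the same holds for its homogeneous parts. By Proposition \ref{model} i) and ii), only the part of weight $0$ can be nonzero.

\medskip\noindent\emph{Step 3: conclusion.}
By Step 2, $N(t/2)/N(t)\to1$ as $t\to0$, so $N(t)\ge ct^{1/2}$. Since the $z$-component of $U_t$ is $O(t)$, the $z$-component of a blow-up $V$ vanishes. By Proposition \ref{model} i), $V$ has weight $-2$. It also has weight $0$, so $V=0$. This contradicts Lemma \ref{iter}. \qed

\subsection{Boundary version of the uniqueness theorem}

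We prove Corollary \ref{corbd}. Let $J'$ be the structure of the target. Near $p$, the map $G^{-1}\circ F$ restricts to a $\cC^1$ CR automorphism of $\partial\Omega$. By Theorem \ref{thmcr}, $F=G$ on $\partial\Omega$ near $p$.

Extend $G$ across $\partial\Omega$ as a $\cC^1$ map. Given $q\in\Omega$ close to $p$, use (D2) to find a small disc $\gamma$ through $q$ and through a point outside $\overline\Omega$. Set $w=(F-G)\circ\gamma$ on $\gamma^{-1}(\Omega)$, and $w=0$ elsewhere. This function is locally Lipschitz, and satisfies the inequality of (D3) almost everywhere, with $I=J'\circ G\circ\gamma$. It vanishes on an open set, hence identically. So $F(q)=G(q)$.

The interior of $\{F=G\}$ is therefore nonempty. By (D2) and (D3) it is also closed in $\Omega$, so it is all of $\Omega$. \qed

\end{document}
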